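# Exact long- and short-wavelength instabilities in an extended bosonic Josephson junction

Claude

*Autonomous unpublished manuscript*

## Abstract

We study uniform oscillations of two tunnel-coupled one-dimensional Bose-Einstein condensates at arbitrary tunneling strength and amplitude. We prove that a periodic oscillation is unstable at long wavelengths if and only if its population imbalance changes sign. At short wavelengths we derive the asymptotically exact positions, widths and growth rates of the parametric bands. Apart from a parameter set of measure zero, the bands form three families. The band of order $n$ grows at the rate $Cn^3q^n$, where $q$ is the elliptic nome of the oscillation and $C$ is given by explicit quadratures. As a consequence, every periodic oscillation, including every $\pi$-oscillation, is nonlinearly unstable for an open dense set of junction lengths.

## 1 Introduction

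Two weakly linked condensates exchange atoms coherently. In the two-mode approximation this motion is integrable and is described by elliptic functions [1,2]. The orbits include Josephson oscillations, macroscopic quantum self-trapping (MQST), and $\pi$-oscillations, in which both the imbalance and the relative phase are trapped.

In an extended junction, these orbits can decay by emitting pairs of excitations with opposite momenta. For stationary states this is an algebraic problem, studied earlier for dual-core optical fibers [3,4]. Oscillating states lead to a four-dimensional Floquet problem. Bouchoule [5] found numerically that Josephson oscillations are unstable at small wavenumbers, and gave an approximate theory for small amplitudes. Hipolito and Polkovnikov [6] identified resonances that destroy MQST at weak tunneling.

The closest work is that of Batini, Erne, Schmiedmayer and Berges [7] on the $\pi$-trapped state. They computed the spectrum of the stationary state. For oscillations around it, they located parametric bands using the dispersion of uncoupled condensates and a small-amplitude Mathieu equation. They obtained the growth rates of these bands, including higher harmonics, numerically.

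In this work, we solve both ends of the instability chart for every periodic orbit, without assuming weak tunneling or small amplitude. Theorem 1 decides the stability of long waves. Theorem 2 gives the sharp law for parametric bands of high order, including its constant. Corollary 4 draws the nonlinear consequences. All statements concern the Gross-Pitaevskii equations and their linearization.

The methods have well-known origins. The link between long waves and the Hessian of an averaged energy is due to Whitham [8]. Our contribution is to determine the signature of this Hessian on all orbits. Exponentially small amplitudes are classically obtained from an inner equation at a complex singularity [9,10], and measuring them by a symplectic product is familiar from separatrix splitting [11]. Sharp gap asymptotics are known for the Mathieu equation [12] and for classes of Hill and $2\times2$ Dirac operators [13]. Here we find a $4\times4$ inner equation and solve it in closed form.

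Section 2 introduces the model and its uniform orbits. Section 3 treats the tachyonic and parametric instabilities, and Sec. 4 goes beyond linearization. Section 5 discusses observable consequences and limitations, and Sec. 6 concludes. The appendices complete the proofs.

## 2 Tunnel-coupled condensates

### 2.1 Model and equations of motion

We use the units of Ref. [7]. The mean total density is one, energies are measured in units of the interaction constant times this density, and lengths in units of the healing length. The tunneling energy is $J=1/\Lambda>0$, and

$$
i\partial_t\Psi_j=-\tfrac12\partial_x^2\Psi_j+|\Psi_j|^2\Psi_j-J\Psi_{3-j},\qquad j=1,2. \tag{1}
$$

For a uniform solution $\psi(t)$, write $|\psi_{1,2}|^2=S\pm s$ and $\psi_1^*\psi_2=s_x+is_y$. The energy density is $E=S^2+\varepsilon$, where $\varepsilon=s^2-2Js_x$. Both $S$ and $\varepsilon$ are conserved. Since $\dot s=-2Js_y$ and $s_x^2+s_y^2+s^2=S^2$,

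$$
\dot s^2=D^2-(s^2-\beta)^2,\qquad \beta=\varepsilon-2J^2,\qquad D=2J\sqrt{S^2-\varepsilon+J^2}. \tag{2}
$$

We set $S=1/2$ except when differentiating with respect to $S$. The usual imbalance is then $z=2s$.

### 2.2 Dynamical regimes

Apart from the stationary states and the separatrix, the orbits are periodic. They form two families [1,2].

- **Self-trapped orbits** have $J<\varepsilon<\frac14+J^2$ and $J<\frac12$. They comprise the $\pi$-oscillations and MQST. Up to exchanging the wells,
$$s=\alpha\,\mathrm{dn}(\alpha t|m),\qquad \alpha^2=\beta+D,\qquad m=2D/(\beta+D).$$
- **Untrapped orbits** have $|\varepsilon|<J$. They comprise the Josephson and $\pi_0$-oscillations, and
$$s=\alpha\sqrt m\,\mathrm{cn}(\alpha t|m),\qquad \alpha^2=2D,\qquad m=(\beta+D)/(2D).$$

For initial relative phase $\pi$ and imbalance $z_0$, self-trapping means $\Lambda>\Lambda_b=4\big(1-\sqrt{1-z_0^2}\big)/z_0^2$.

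With $K=K(m)$ and $K'=K(1-m)$, define

$$
T=\frac{2K}{\alpha},\qquad \omega=\frac{2\pi}{T},\qquad d=\frac{K'}{\alpha},\qquad q=e^{-\omega d}=e^{-\pi K'/K}. \tag{3}
$$

Let $\Pi=1$ for self-trapped orbits and $\Pi=\sigma_x$ for untrapped ones. Then $\psi(t+T)=e^{-i\mu T}\Pi\psi(t)$ for a real constant $\mu$. The full period $\mathcal T$ of $s$ is $T$ in the first case and $2T$ in the second.

## 3 Instabilities of the linearized fluctuations

### 3.1 Floquet growth rates

Insert $\Psi=\psi+ue^{ikx}+v^*e^{-ikx}$ into Eq. (1) and put $\lambda=k^2/2$. To first order,

$$
i\dot u=(\lambda+A)u+Bv,\qquad -i\dot v=(\lambda+A)v+\bar Bu, \tag{4}
$$

where $A=1+2s\sigma_z-J\sigma_x$ and $B=\mathrm{diag}(\psi_1^2,\psi_2^2)$. A bar denotes the analytic conjugate, $\bar F(t)=F(t^*)^*$.

For two solutions $X=(u,v)$ and $X'=(u',v')$, the form

$$
\Omega(X,X')=u^{\mathsf T}v'-v^{\mathsf T}u'
$$

is independent of time. For real $\lambda$, the conjugation $\mathcal C(u,v)=(\bar v,\bar u)$ maps solutions to solutions. The monodromy operator

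$$
(\mathcal MX)(t)=\big(e^{i\mu T}\Pi u(t+T),\ e^{-i\mu T}\Pi v(t+T)\big)
$$

preserves $\Omega$ and commutes with $\mathcal C$. Its eigenvalues, the multipliers, are therefore symmetric under $\zeta\mapsto1/\zeta^*$. The growth rate is $\gamma=T^{-1}\ln\max|\zeta|$. We call a wavenumber unstable if $\gamma>0$, and stable otherwise.

### 3.2 Tachyonic instability at long wavelengths

We first ask whether an unstable band extends down to $k=0$. Near a periodic orbit, the two-mode system has angles $\theta_1,\theta_2$ and actions $I_1=2S$ and $I_2=W/2\pi$. Here $W$ is the symplectic area on the lower-energy side of the orbit on the spin sphere. Define

$$
E''_{jl}=\frac{\partial^2E}{\partial I_j\partial I_l},\qquad
\mathcal G_{jl}=\Big\langle \mathrm{Re}\,\big(\partial_{\theta_j}\psi\big)^\dagger\partial_{\theta_l}\psi\Big\rangle ,
$$

where brackets denote a time average. The Gram matrix $\mathcal G$ is positive definite.

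**Theorem 1.** *For every $J>0$ and every periodic orbit there is $k_0>0$ such that the following holds for $0<k<k_0$.*

1. *If the orbit is self-trapped, all solutions of Eq. (4) are bounded.*
2. *If the orbit is untrapped, then $\gamma=ck+O(k^2)$ with $c>0$. Here $-c^2$ is the unique negative eigenvalue of $\mathcal GE''$.*

*Proof.* Equation (4) is the complexification of its restriction to $v=u^*$. This restriction is a Hamiltonian system. Its Hamiltonian is that of the $k=0$ variational equation plus $\frac12k^2|u|^2$. In the variations of the action-angle variables, it reads

$$
\tfrac12\,\delta I\cdot E''\delta I+\tfrac12k^2\Big|\sum_j\big(\partial_{\theta_j}\psi\,\delta\theta_j+\partial_{I_j}\psi\,\delta I_j\big)\Big|^2 .
$$

The coefficients have period $\mathcal T$. After the canonical rescaling $\delta\theta\to k^{-1/2}\delta\theta$, $\delta I\to k^{1/2}\delta I$, the Hamiltonian is of order $k$, and its mixed terms are $O(k^2)$. The map over one period is thus close to the identity. Taking its logarithm, we can write it as

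$$
\exp(k\mathcal T\,\mathbb J H_k),\qquad H_k=\mathrm{diag}(\mathcal G,E'')+O(k),
$$

with $H_k$ real symmetric and $\mathbb J$ the standard symplectic matrix.

Appendix A shows that $E''$ is positive definite on all self-trapped orbits, and that $\det E''<0$ on all untrapped orbits. In the first case, $H_k$ is a positive definite quadratic form preserved by the period map, which gives boundedness. In the second case, $\mathbb JH_0$ has the simple real eigenvalues $\pm c$ and a simple imaginary pair. Perturbation theory gives the stated rate. ∎

#### 3.2.1 Physical interpretation

Slow modulations redistribute two conserved densities, the atom number and the oscillation action. The matrix $E''$ is their inverse compressibility. A self-trapped state is compressible in the normal way and has two real sound speeds. An untrapped state lowers its energy by separating into regions with different actions.

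The instability found in Ref. [5] therefore exists at every amplitude and coupling. By contrast, the bands of a $\pi$-oscillation never reach $k=0$. For initial phase $\pi$, the exact boundary between the two behaviors is $\Lambda=\Lambda_b$.

### 3.3 Parametric instabilities at short wavelengths

At large $\lambda$, the particle and hole components of Eq. (4) decouple to leading order. Particles then obey the Hartree-Fock equation $i\dot\chi=A\chi$. Its Bloch vector satisfies

$$
\dot w_x=-4sw_y,\qquad \dot w_y=4sw_x+2Jw_z,\qquad \dot w_z=-2Jw_y .
$$

This is a Zakharov-Shabat problem of the finite-band type studied, for $\mathrm{dn}$ potentials, in Ref. [14]. Put $p=3\varepsilon-\frac{16}3J^2$ and $p_0=J^2-\varepsilon^2$. Substitution of Eq. (2) verifies the solution

$$
w_x=\frac{6s^4-4ps^2+p\varepsilon-3p_0}{4J},\qquad
w_y=-\frac{(3s^2-p)\dot s}{2J},\qquad w_z=s^3-ps. \tag{5}
$$

Its length $N$ is constant, and is nonzero because $w_z\not\equiv0$. Evaluating the polynomial $|w|^2$ at $s=0$ gives

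$$
16J^2N^2=4p^2p_0+(p\varepsilon-3p_0)^2 .
$$

Let $\chi_\pm$ be unit solutions with Bloch vectors $\pm w/N$. They are orthogonal, and the symmetry of Eq. (5) under $t\to t+T$ makes them Floquet solutions:

$$
e^{i\mu T}\Pi\chi_\pm(t+T)=e^{-i\nu_\pm T}\chi_\pm(t).
$$

Integrating the phases of the sums of the two components of $\psi$ and of $\chi_\pm$ gives, modulo $\omega$,

$$
\mu=\tfrac12-J+\Big\langle\frac{2Js^2}{s^2+J-\varepsilon}\Big\rangle,\qquad
\nu_\pm=1-\mu-J+\Big\langle\frac{2sw_z}{w_x\pm N}\Big\rangle . \tag{6}
$$

The last denominator can vanish only where $s^2=p$, and hence for at most one sign. In that event the missing exponent follows from Liouville's formula, $e^{-i(\nu_++\nu_-)T}=e^{2i(\mu-1)T}\det\Pi$.

The strength of the resonances is set by the pole of $s$ at $t_0=id$. We define

$$
c_\pm=\lim_{t\to t_0}(t-t_0)\,\frac{\bar\chi_{\pm,1}(t)}{\bar\psi_1(t)} . \tag{7}
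$$

Let $s_0=\sqrt{\beta+D}$ and $r(s)=\sqrt{(s^2-\beta)^2-D^2}$. Appendix B shows that both limits exist and that

$$
|c_+c_-|=\frac{J}{3N(1+2s_0)}\exp\Big[-2\int_{s_0}^\infty\frac{r-s^2+\frac12-\varepsilon}{(1+2s)\,r}\,ds\Big]>0. \tag{8}
$$

It also gives a quadrature for $|c_+/c_-|$.

We call an orbit *nondegenerate* if $\nu_+-\nu_-\notin\omega\mathbb Z$. Almost every orbit is nondegenerate. Indeed, $\cos[(\nu_+-\nu_-)T]$ is real analytic in $(J,\varepsilon)$ on each connected family. It is not constant, because the small-amplitude limits of $(\nu_+-\nu_-)/\omega$ depend on $J$. Up to sign and integers, they are $2\sqrt{(1-3J^2)/(1-4J^2)}$ at the stationary $\pi$-state and $\frac12+\sqrt{J/(4J+2)}$ at the ground state.

For $ab\in\{++,+-,--\}$ and large integers $n$, define

$$
\lambda_n^{ab}=\frac{n\omega-\nu_a-\nu_b}{2},\qquad
\Gamma_n^{ab}=24\,\omega\,|c_ac_b|\,\big(\lambda_n^{ab}\big)^3e^{-2d\lambda_n^{ab}} . \tag{9}
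$$

**Theorem 2.** *Fix $J>0$ and a periodic orbit.*

1. *If the orbit is nondegenerate, there are band centers $\hat\lambda_n^{ab}=\lambda_n^{ab}+O(1/n)$ with the following properties. For each $\eta\in(0,1)$ and all sufficiently large $\lambda$:*
   - *If $|\lambda-\hat\lambda_n^{ab}|<(1-\eta)\Gamma_n^{ab}$, there is a Floquet solution with growth rate*
$$
\big[1+o(1)\big]\sqrt{\big(\Gamma_n^{ab}\big)^2-\big(\lambda-\hat\lambda_n^{ab}\big)^2}. \tag{10}
$$
   - *If $|\lambda-\hat\lambda_n^{ab}|>(1+\eta)\Gamma_n^{ab}$ for all $n$ and $ab$, the mode is stable.*
2. *If the orbit is degenerate, there is still an open unstable interval within $O(1/n)$ of $\lambda_n^{++}$ for every large $n$.*

In the nondegenerate case, the peak growth rates are thus

$$
\boxed{\ \Gamma_n^{ab}=3\omega\,|c_ac_b|\,k^6e^{-dk^2}\ \sim\ 3\omega^4|c_ac_b|\,e^{d(\nu_a+\nu_b)}\;n^3q^n\ } \tag{11}
$$

with $k=(2\lambda_n^{ab})^{1/2}$. The band widths are $\Delta k\sim2\Gamma_n^{ab}/k$.

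The theorem rests on the following description of the monodromy. Write $\varphi_a=(\lambda+\nu_a)T$ and $\kappa=\lambda^3e^{-2d\lambda}$.

**Proposition 3.** *For large real $\lambda$ there is a basis of solutions, with uniformly bounded condition number at $t=-T/2$, in which*

$$
\mathcal M=\begin{pmatrix}P&Q\\Q^*&P^*\end{pmatrix},\qquad P^\dagger P-Q^{\mathsf T}Q^*=1,
$$

$$
P=\mathrm{diag}(e^{-i\varphi_+},e^{-i\varphi_-})+O(1/\lambda),\qquad \partial_\lambda P=-iTP+O(1/\lambda), \tag{12}
$$

$$
Q_{ab}=48\pi i\,e^{-i\varphi_a}\,\kappa\,\big[c_ac_b+o(1)\big]. \tag{13}
$$

Appendix C proves the proposition, and Appendix D deduces Theorem 2.

#### 3.3.1 Physical interpretation

The resonance condition $2\lambda+\nu_a+\nu_b=n\omega$ describes the conversion of $n$ oscillation quanta into two atoms, with momenta $\pm k$, in the modes $\chi_a$ and $\chi_b$. For self-trapped orbits at weak tunneling, these modes localize in the two wells. The condition then reduces to the large-$k$ form of the three resonance conditions of Ref. [7]. Equation (6) extends them to any coupling and amplitude. Equation (8) shows that no family is suppressed by an accidental cancellation.

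The constant in Eq. (11) cannot be obtained by treating the pair term $B$ to first order. By Appendix B, $\bar\chi_a^{\mathsf T}B\bar\chi_b\simeq-10c_ac_b/(t-t_0)^4$ near the pole. Its leading residue gives $80\pi/3$ in place of $48\pi$ in Eq. (13). Repeated conversion between particles and holes therefore enhances the rate by the factor $9/5$, for every orbit.

## 4 Beyond linearization

On a ring of length $L$, the allowed wavenumbers are $k=2\pi l/L$ with integer $l$. Let $\gamma_L$ be the largest growth rate among them. The maximum exists because $\gamma\to0$ as $k\to\infty$, by Proposition 3. Put $\mathcal U=\{L:\gamma_L>0\}$.

**Corollary 4.** *For every periodic orbit, the following statements hold.*

1. *The set $\mathcal U$ is open and dense in $(0,\infty)$.*
2. *For $L\in\mathcal U$ there is $\eta>0$ with the following property. For every small $\delta$, some solution of Eq. (1) starts within $\delta$ of $\psi(0)$ in $H^1$, and its nonuniform part reaches $L^2$ norm $\eta$ by the time $\gamma_L^{-1}\ln(1/\delta)+O(1)$.*
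3. *If the orbit is nondegenerate, the measure of $\mathcal U\cap(0,L_0)$ is $O\big(e^{-d'(2\pi/L_0)^2}\big)$ as $L_0\to0$, for every $d'<d$.*

*Proof.* (1) Openness follows from continuity of the multipliers. Given $L_1<L_2$, the intervals $(2\pi l/L_2,\,2\pi l/L_1)$ overlap for large $l$ and cover a half-line. By Theorem 2, one of them contains an unstable wavenumber.

(2) We use the standard bootstrap argument (see, e.g., Ref. [15]). Fix $\gamma'\in(\gamma_L,2\gamma_L)$. For large $l$, Proposition 3 gives $\|\mathcal M^j\|\le C(1+C\kappa)^j$. Floquet theory controls the finitely many remaining modes. Propagation within one period is bounded uniformly in $l$, since only $B$ changes $|u|^2+|v|^2$. The linear propagator on $H^1$ is therefore bounded by $Ce^{\gamma'(t-t')}$.

Let $\xi(t)$ be the perturbation built from a fastest-growing Floquet solution, with $\|\xi(0)\|_{H^1}=1$. It has zero spatial mean, and both its $L^2$ and $H^1$ norms are comparable to $e^{\gamma_Lt}$. Take $\Psi(0)=\psi(0)+\delta\xi(0)$, and choose $C_1$ with $\|\xi\|_{H^1}\le C_1e^{\gamma_Lt}$. Since $H^1$ is an algebra and $\gamma'<2\gamma_L$, Duhamel's formula gives

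$$
\|\Psi-\psi-\delta\xi\|_{H^1}\le C_2\big(\delta e^{\gamma_Lt}\big)^2
$$

as long as $\|\Psi-\psi\|_{H^1}\le2C_1\delta e^{\gamma_Lt}\le1$. By continuity, this persists until $\delta e^{\gamma_Lt}$ equals a small fixed constant. At that time the linear term dominates the remainder, which proves the claim.

(3) A band of width $\Delta k$ at $k$ contributes a set of lengths of measure $O(l\,\Delta k/k^2)$ through mode $l$. Only $l\lesssim kL_0$ and $k\gtrsim2\pi/L_0$ contribute. Summing over $l$ gives $O(L_0^2\Delta k)$, and Theorem 2 bounds the sum over bands. ∎

References [5,7] describe sufficiently short junctions as stable. For nondegenerate orbits, Corollary 4 confirms this at the linear level for all but an exponentially small fraction of short lengths. However, no periodic orbit has a critical length below which it is always stable.

The other uniform motions are covered by known spectra [3,4,7].

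- The ground state has squared frequencies $\lambda(\lambda+1)$ and $(\lambda+2J)(\lambda+2J+1)$, and is stable.
- The antisymmetric state has $J\to-J$ in these expressions, and is unstable just below $\lambda=2J$.
- For the stationary $\pi$-trapped state, the product of the squared frequencies is $\lambda(\lambda-1)(\lambda^2+\lambda-2+8J^2)$. This is negative just below $\lambda=1$.
- The separatrix approaches the antisymmetric state exponentially, and inherits its growing solution by Levinson's theorem [16].

Together with Theorem 2, this shows that the ground state is the only linearly stable uniform motion of the infinite junction.

## 5 Experimental signatures and range of validity

Theorem 1 predicts a qualitative change in the momentum distribution when a state with initial phase $\pi$ is tuned across $\Lambda_b$. Below $\Lambda_b$, the lowest momenta grow at a rate linear in $k$. Above it, there is a stable window around $k=0$.

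Theorem 2 predicts three ladders of peaks. Within each ladder, $k_{n+1}^2-k_n^2\to\omega$ and $\Gamma_{n+1}/\Gamma_n\to q$. Both numbers can be inferred independently from the imbalance oscillation. For the parameters $\Lambda=3.55$ and $z_0=0.95$ used in Ref. [7], Eq. (3) gives $\omega\approx0.75$, $d\approx3.7$ and $q\approx0.061$.

The results have definite limits. They are asymptotic in $k$ for a fixed orbit, and we give no explicit value for $k_0$ or for the order at which Eq. (11) becomes accurate. The low-order bands at intermediate $k$, which dominate the decay of a $\pi$-oscillation in a long junction, are not determined quantitatively. For degenerate orbits we prove that the bands exist, but not their profile. Finally, Eq. (1) describes an experiment only at energies below the transverse trap spacing.

## 6 Conclusions

We determined the long- and short-wavelength stability of the periodic uniform oscillations of an extended bosonic Josephson junction. Long waves are stable exactly on the self-trapped orbits, where the energy is convex in the actions. For almost every orbit, short waves are amplified in three ladders of bands whose rates obey Eq. (11). This law turns the approximate high-order resonance picture of Ref. [7] into an asymptotically exact one at any amplitude and coupling. Every periodic orbit decays nonlinearly for a dense set of ring lengths.

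A natural next step is a form of Eq. (11) that is uniform near the separatrix, where $q\to1$ and the bands crowd together.

## Appendix A: Convexity of the energy

We work with general $S$ and denote partial derivatives by subscripts. Let $Y=\oint s^2dt$ over a full period. The area $W(S,\varepsilon,J)$ satisfies

$$
W_\varepsilon=\mathcal T,\qquad JW_J=2J\oint s_x\,dt=Y-\varepsilon\mathcal T .
$$

It has degree one under the scaling in which $S$ and $J$ have degree one and $\varepsilon$ has degree two. Euler's relation gives $SW_S=W-\varepsilon\mathcal T-Y$, and hence

$$
SW_{SS}=-\varepsilon\mathcal T_S-Y_S. \tag{A.1}
$$

Substitute $s^2=\beta+D\cos\vartheta$. Then $\mathcal T$ and $Y$ are integrals of $(\beta+D\cos\vartheta)^{-1/2}$ and $(\beta+D\cos\vartheta)^{1/2}$ over the same closed cycle, with the same prefactor. They obey

$$
\beta\mathcal T_\beta+D\mathcal T_D=-\tfrac12\mathcal T,\qquad Y_D=D\mathcal T_\beta+\beta\mathcal T_D. \tag{A.2}
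$$

The first identity is homogeneity. The second follows from

$$
\oint\frac{2\beta\cos\vartheta+D+D\cos^2\vartheta}{(\beta+D\cos\vartheta)^{3/2}}\,d\vartheta=0, \tag{A.3}
$$

whose integrand is the derivative of $2\sin\vartheta/\sqrt{\beta+D\cos\vartheta}$.

By Eq. (2), $\partial_\varepsilon=\partial_\beta-(2J^2/D)\partial_D$ and $\partial_S=(4J^2S/D)\partial_D$ when acting on $\mathcal T$ and $Y$. Equations (A.1) and (A.2) then give

$$
W_{SS}=-4J^2\mathcal T_\beta-\frac{8J^2}{D}(\beta+J^2)\mathcal T_D .
$$

Now put $\widetilde W(S,E)=W(S,E-S^2)$. Its Hessian has $\widetilde W_{EE}=\mathcal T_\varepsilon$ and determinant $\mathcal T_\varepsilon(W_{SS}-2\mathcal T)-\mathcal T_S^2$. Using $S^2=\beta+J^2+D^2/4J^2$ and Eq. (A.2), we find

$$
\det\widetilde W''=-2\mathcal T\mathcal T_\beta-4J^2\,\Xi,\qquad
\Xi=\mathcal T_\beta^2+\frac{4\beta}{D}\mathcal T_\beta\mathcal T_D+3\mathcal T_D^2 . \tag{A.4}
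$$

Differentiating $\widetilde W(I_1/2,E(I))=2\pi I_2$ twice shows that $\mathcal TE''$ is congruent to $-\widetilde W''$. It remains to find the signs.

**Self-trapped orbits.** Here $\beta>D$, the cycle is $[0,2\pi]$, and $\mathcal T_\beta<0$. Let $m_j$ be the mean of $\cos^j\vartheta$ with the normalized weight $(\beta+D\cos\vartheta)^{-3/2}$. Then $\mathcal T_D=m_1\mathcal T_\beta$, and Eq. (A.3) reads $2\beta m_1/D=-1-m_2$. Since $m_2\ge m_1^2$,

$$
\Xi/\mathcal T_\beta^2=3m_1^2-1-2m_2\le m_1^2-1<0 .
$$

Both terms of $\det\widetilde W''$ are therefore positive. Moreover, $m_1<0$ implies $\mathcal T_D>0$, so $\mathcal T_\varepsilon<0$. Thus $\widetilde W''$ is negative definite and $E''$ is positive definite.

**Untrapped orbits.** Put $h=\beta/D\in(-1,1)$. Then $\mathcal T=D^{-1/2}f(h)$ with $f=2\sqrt2\,K\big(\tfrac{1+h}2\big)$. Hence $\mathcal T_\beta>0$, and

$$
D^3\,\Xi=(1-h^2)f'^2+hff'+\tfrac34f^2 .
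$$

This is positive for $h\ge0$. The integral representation of $K$ gives $dK/dm\le K/[2(1-m)]$. For $h<0$ we have $m<\frac12$, so $f'\le f/2$ and $D^3\Xi\ge f^2/4$. Both terms of $\det\widetilde W''$ are negative, and so $\det E''<0$. ∎

## Appendix B: The mean fields at complex time

In the strip $|\mathrm{Im}\,t|\le d$, the only singularities of $s$ are simple poles at $\pm id+T\mathbb Z$. The fields $\psi$ and $\chi_\pm$ solve linear equations with coefficient $s$, so they are analytic inside this strip.

From now on, $x=t-t_0$. For both families of orbits, $s=-i/x+O(x)$. We also have

$$
J\bar\psi_1\psi_2=\tfrac12(s^2-\varepsilon-i\dot s)=O(1),\qquad
J\psi_1\bar\psi_2=\tfrac12(s^2-\varepsilon+i\dot s)=-x^{-2}+O(1).
$$

Dividing the first relation by $\bar\psi_1\psi_1=\frac12+s$ gives $\psi_2/\psi_1=O(x)$. The equation of motion then gives $\dot\psi_1/\psi_1=-1/x+O(1)$. It follows that all four fields are meromorphic at $t_0$. For some $C_0\ne0$,

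$$
(\psi_1,\psi_2,\bar\psi_1,\bar\psi_2)\simeq\Big(\frac{C_0}{x},\ -iJC_0,\ -\frac{i}{C_0},\ -\frac1{JC_0x}\Big), \tag{B.1}
$$

with relative errors $O(x)$.

Define $y=(y_1,\dots,y_4)$ by dividing $(u_1,u_2,v_1,v_2)$, component by component, by the right side of Eq. (B.1). Equation (4) becomes

$$
\frac{dy}{dx}=\big[i\lambda\Sigma+\mathcal A(x)\big]y,\qquad \Sigma=\mathrm{diag}(-1,-1,1,1), \tag{B.2}
$$

$$
\mathcal A=\frac Rx+\mathcal A_0(x),\qquad
R=\begin{pmatrix}-1&0&-1&0\\-1&2&0&1\\1&0&2&-1\\0&-1&0&-1\end{pmatrix}.
$$

The matrix $\mathcal A_0$ is independent of $\lambda$ and analytic near the segment $[-T/2,T/2]$. In these variables,

$$
\Omega(y,y')=\frac ix\big(y_2y_4'-y_4y_2'-y_1y_3'+y_3y_1'\big), \tag{B.3}
$$

where the prime labels a second solution.

Both diagonal $2\times2$ blocks of $R$ have eigenvalues $-1$ and $2$. For the lower block, the eigenvector with eigenvalue $-1$ is $(1,3)$. The lower block of $\mathcal A$ governs $\bar\chi_a$. By Frobenius theory, the rescaled vector $(0,\bar\chi_a)$ therefore equals

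$$
\frac{c_a}{x}(0,0,1,3)+O(1) \tag{B.4}
$$

on both sides of the pole. This proves that the limits (7) exist.

**The product $c_+c_-$.** Up to a constant phase, $\chi_-=e^{-2it}i\sigma_y\bar\chi_+$. Hence, up to a phase,

$$
\bar\chi_{+,1}\bar\chi_{-,1}=e^{2it}\,\frac{w_x+iw_y}{2N}.
$$

Near the pole, $\dot s\simeq-is^2$, so $w_x-iw_y\simeq3s^4/J$. Consequently

$$
w_x+iw_y=\frac{N^2-w_z^2}{w_x-iw_y}\simeq\frac{J}{3x^2},\qquad
|c_+c_-|=\frac{Je^{-2d}}{6N|\bar\psi_1(t_0)|^2}.
$$

On the segment $t=i\varrho$ with $0\le\varrho<d$, the function $s$ increases from $s_0$ to infinity, with $ds/d\varrho=i\dot s=r$. There,

$$
\frac{d\ln\bar\psi_1}{d\varrho}=-\tfrac12-s+\frac{s^2-\varepsilon+r}{1+2s}=-1+\frac{r-s^2+\frac12-\varepsilon}{1+2s}.
$$

Integrating from $|\psi_1(0)|^2=\frac12+s_0$ gives Eq. (8).

**The ratio $c_+/c_-$.** On the same segment,

$$
\frac{d}{d\varrho}\ln\frac{\bar\chi_{+,2}}{\bar\chi_{-,2}}=\frac{2NJ}{w_x-iw_y}.
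$$

By Eq. (B.4), the ratio on the left tends to $c_+/c_-$. If $w_x(s_0)\neq0$, this gives

$$
\Big|\frac{c_+}{c_-}\Big|=\sqrt{\frac{N-w_z(s_0)}{N+w_z(s_0)}}\;
\exp\Big[\mathrm{p.v.}\!\int_{s_0}^\infty\frac{4NJ^2\,ds}{r\,[\,2Jw_x+(3s^2-p)r\,]}\Big]. \tag{B.5}
$$

The principal value accounts for simple zeros of $\bar\chi_{\pm,2}$. If $w_x(s_0)=0$, the ratio follows by continuity.

## Appendix C: Proof of Proposition 3

### C.1 An adapted basis

Let $g_a^\pm$ be the solution of Eq. (4) with

$$
u=0,\qquad v=e^{i\lambda t}\bar\chi_a(t)\qquad\text{at } t=\pm T/2+id .
$$

Let $f_a^-$ be the solution with $u=e^{-i\lambda t}\chi_a(t)$ and $v=0$ at $t=-T/2-id$. These solutions are analytic in $\lambda$, and $f_a^-=\mathcal Cg_a^-$ for real $\lambda$. Their definitions imply exactly that

$$
\Omega(g_a^-,g_b^-)=\Omega(f_a^-,f_b^-)=0,\qquad \mathcal M^{-1}g_a^-=e^{-i\varphi_a}g_a^+ . \tag{C.1}
$$

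In this subsection we allow $|\mathrm{Im}\,\lambda|\le1$. Write $g_a^-=e^{i\lambda t}(\hat u,\hat v)$, and integrate downward from $-T/2+id$ to $-T/2$. The coefficients of Eq. (4) are bounded on this segment. The integral equation for $\hat u$ has the kernel $e^{-2i\lambda(t-t')}$, of modulus $e^{-2\,\mathrm{Re}\lambda\,|t-t'|}$. Thus

$$
\sup|\hat u|\le C|\lambda|^{-1}\sup\big(|\hat u|+|\hat v|\big).
$$

The equation for $\hat v$ gives $\hat v=\bar\chi_a+O(\sup|\hat u|)$. Together these imply $\hat u=O(1/\lambda)$ and $\hat v=\bar\chi_a+O(1/\lambda)$.

On the real segment $[-T/2,T/2]$, the terms coupling $u$ and $v$ oscillate as $e^{\pm2i\lambda t}$ in the interaction picture. One integration by parts shows that their effect is $O(1/\lambda)$. On this segment, therefore,

$$
g_a^-=(0,e^{i\lambda t}\bar\chi_a)+O(1/\lambda),\qquad f_a^-=(e^{-i\lambda t}\chi_a,0)+O(1/\lambda). \tag{C.2}
$$

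The matrix $\mathcal N_{ab}=\Omega(f_a^-,g_b^-)$ equals $\delta_{ab}+O(1/\lambda)$ and is Hermitian for real $\lambda$. Set

$$
f_a=\sum_e(\mathcal N^{-1/2})_{ae}f_e^-,\qquad g_b=\sum_eg_e^-(\mathcal N^{-1/2})_{eb}.
$$

Then $\Omega(f_a,g_b)=\delta_{ab}$, and $g_a=\mathcal Cf_a$ for real $\lambda$. In this basis, $\mathcal M$ has the stated block form and satisfies the stated identity, with

$$
P_{ab}=\Omega(\mathcal Mf_b,g_a),\qquad Q_{ab}=\Omega(g_b,\mathcal M^{-1}g_a).
$$

Equation (C.2) gives the first estimate in Eq. (12) throughout the half-strip. Cauchy's formula gives the second. By Eq. (C.1), Eq. (13) will follow from

$$
\Omega(g_b^-,g_a^+)=48\pi i\,\kappa\,[c_ac_b+o(1)]. \tag{C.3}
$$

We evaluate this constant product near the pole, with $\lambda$ real.

### C.2 Solution of the inner equation

With $\tau=\lambda x$, Eq. (B.2) tends to the parameter-free equation

$$
\frac{dy}{d\tau}=\Big(i\Sigma+\frac R\tau\Big)y. \tag{C.4}
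$$

Define the vectors

$$
U=\big(-1,\ -4\tau^2-2i\tau-1,\ 1,\ 2i\tau+1\big),\qquad V=\big(1/\tau,\ 4\tau,\ 0,\ 1/\tau-2i\big).
$$

Direct substitution shows that $e^{i\tau}(FU+V)$ solves Eq. (C.4) whenever $dF/d\tau=-2iF+2i/\tau$. We choose

$$
F_\pm(\tau)=2i\,e^{-2i\tau}\int_{\pm\infty}^\tau\frac{e^{2i\sigma}}{\sigma}\,d\sigma,\qquad y_\pm=e^{i\tau}(F_\pm U+V),
$$

with paths passing below the origin. As $\tau\to\pm\infty$, integration by parts gives

$$
F_\pm=\frac1\tau-\frac i{2\tau^2}-\frac1{2\tau^3}+O(\tau^{-4}),\qquad
y_\pm=\frac{e^{i\tau}}{\tau}(0,0,1,3)+O(\tau^{-2}). \tag{C.5}
$$

The residue theorem gives $F_--F_+=-4\pi e^{-2i\tau}$. Let $\Omega_{\rm in}$ be the form (B.3) with $x$ replaced by $\tau$. Inserting $U$ and $V$ gives $\Omega_{\rm in}(U,V)=-12i$. Hence

$$
\Omega_{\rm in}(y_-,y_+)=e^{2i\tau}(F_--F_+)\,\Omega_{\rm in}(U,V)=48\pi i. \tag{C.6}
$$

### C.3 Matching

We follow $g_a^\pm$ along real $x$, from $x=\pm T/2$ toward the pole. Split $\mathcal A=\mathcal A_{\rm d}+\mathcal A_{\rm o}$ into its block-diagonal and off-diagonal parts. Let $Z$ be the off-diagonal solution of $i\lambda[\Sigma,Z]=-\mathcal A_{\rm o}$. Then $Z=O(1/\lambda|x|)$ and $dZ/dx=O(1/\lambda x^2)$.

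Choose a large fixed $\tau_0$. For $|x|\ge\tau_0/\lambda$, the substitution $y=(1+Z)\tilde y$ is invertible and gives

$$
\frac{d\tilde y}{dx}=\Big[i\lambda\Sigma+\mathcal A_{\rm d}+O\Big(\frac1{\lambda x^2}\Big)\Big]\tilde y .
$$

The residue of $\mathcal A_{\rm d}$ is diagonalizable with eigenvalues $-1$ and $2$, and it commutes with $\Sigma$, as does $\mathcal A_{\rm d}$. The propagator $\Phi$ of $i\lambda\Sigma+\mathcal A_{\rm d}$ therefore obeys

$$
\|\Phi(x,x')\|\le C|x'/x|
$$

for $0<|x|\le|x'|$ on the same side of the pole, uniformly in $\lambda$. The perturbation has integral $O(1/\lambda|x|)$ between $x$ and $\pm T/2$. Applying Gronwall's inequality to $|x|\,\|\tilde y\|$ and using Eq. (B.4), we obtain

$$
x\,e^{\lambda d}e^{-i\lambda x}\,y(x)=c_a(0,0,1,3)+O\Big(|x|+\frac1{\lambda|x|}\Big). \tag{C.7}
$$

The functions $y^\lambda(\tau)=\lambda^{-1}e^{\lambda d}y(\tau/\lambda)$ are thus bounded at $\tau=\pm\tau_0$. They solve Eq. (C.4) up to a coefficient that is $O(1/\lambda)$ on compact sets. Every sequence $\lambda\to\infty$ therefore has a subsequence along which they converge to a solution of Eq. (C.4). The convergence is locally uniform in the closed lower half-plane without the origin. By Eq. (C.7), the limit has $c_a$ times the asymptotics (C.5).

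These asymptotics determine the limit. Indeed, the same Gronwall estimate applied to Eq. (C.4) gives

$$
|\tau|\,\|y(\tau)\|\le C|\tau'|\,\|y(\tau')\|\qquad(\tau_0\le|\tau|\le|\tau'|)
$$

on each half-axis. A solution that is $o(1/|\tau|)$ at infinity must therefore vanish. Hence $y^\lambda\to c_ay_\pm$.

Finally, evaluate Eq. (B.3) at $x=-i/\lambda$:

$$
\Omega(g_b^-,g_a^+)=\lambda\,\big(\lambda e^{-\lambda d}\big)^2\big[c_ac_b\,\Omega_{\rm in}(y_-,y_+)+o(1)\big].
$$

With Eq. (C.6), this is Eq. (C.3). ∎

## Appendix D: Proof of Theorem 2

By Proposition 3, $Q=O(\kappa)$, and $P$ is unitary up to $O(\kappa^2)$. The arguments below are quantitative versions of Krein's collision analysis [17].

### D.1 Nondegenerate orbits

The two eigenvalues of $P$ remain a fixed distance apart. By Eq. (12), they are

$$
\pi_a=e^{-i\tilde\varphi_a}\big[1+O(\kappa^2)\big],\qquad
\tilde\varphi_a=\varphi_a+O(1/\lambda),\qquad \partial_\lambda\tilde\varphi_a=T+O(1/\lambda),
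$$

with real $\tilde\varphi_a$. Diagonalize $P$ by a matrix $1+O(1/\lambda)$, and $P^*$ by its complex conjugate. This preserves Eq. (13).

Define $\hat\lambda_n^{ab}$ by $\tilde\varphi_a+\tilde\varphi_b=2\pi n$. The solution is unique and equals $\lambda_n^{ab}+O(1/n)$.

Suppose first that $\lambda$ is farther than $1/\lambda$ from all centers. The four diagonal entries of $\mathcal M$ are then separated by much more than $\kappa$. Each has exactly one multiplier within $O(\kappa)$ of it. The symmetry $\zeta\mapsto1/\zeta^*$ forces these multipliers onto the unit circle.

Now let $\delta=\lambda-\hat\lambda_n^{ab}$ satisfy $|\delta|\le1/\lambda$. The entries $\pi_a$ and $\pi_b^*$ nearly coincide. By nondegeneracy, the other two entries stay a fixed distance from them. Block diagonalization shows that the two nearby multipliers $\zeta_1,\zeta_2$ are the eigenvalues of

$$
\begin{pmatrix}\pi_a&Q_{ab}\\Q_{ba}^*&\pi_b^*\end{pmatrix}+O(\kappa^2).
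$$

Write $\Gamma=\Gamma_n^{ab}$. Since $48\pi/T=24\omega$, Eq. (13) gives $Q_{ab}Q_{ba}^*/(\pi_a\pi_b^*)=T^2\Gamma^2[1+o(1)]$. Also, $\frac12(\tilde\varphi_a+\tilde\varphi_b)=\pi n+T\delta[1+o(1)]$. Therefore

$$
\frac{(\zeta_1-\zeta_2)^2}{4\zeta_1\zeta_2}=T^2(\Gamma^2-\delta^2)+o(\Gamma^2+\delta^2). \tag{D.1}
$$

The pair $\{\zeta_1,\zeta_2\}$ is invariant under $\zeta\mapsto1/\zeta^*$. Either both multipliers are unimodular, and the left side is nonpositive, or $\zeta_{1,2}=e^{\pm\gamma T+i\vartheta}$, and the left side is $\sinh^2\gamma T$.

Equation (D.1) thus gives the rate (10) for $|\delta|<(1-\eta)\Gamma$, and unimodular multipliers for $|\delta|>(1+\eta)\Gamma$. The other two multipliers either form a resonant pair, treated in the same way, or are isolated and hence unimodular. This proves part 1.

### D.2 Degenerate orbits

Choose representatives with $\nu_+=\nu_-$. Consider the window $|\lambda-\lambda_n^{++}|\le C/n$, with $C$ large. There $(-1)^n\mathcal M=1+O(1/n)$, and we can write

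$$
(-1)^n\mathcal M=e^{i\Sigma\mathcal H},\qquad \mathcal H=\begin{pmatrix}H&G\\G^*&H^*\end{pmatrix}=\mathcal H^\dagger .
$$

Let $H_0$ be the Hermitian part of $i\log[(-1)^nP]$. Proposition 3 gives

$$
H=H_0+O(\kappa^2),\qquad \partial_\lambda H_0=T+O(1/n),\qquad G=-\mathsf g\,ee^{\mathsf T}+o(\mathsf g).
$$

Here $e$ is the unit vector along $(c_+,c_-)$, and $\mathsf g=48\pi\kappa(|c_+|^2+|c_-|^2)>0$ is evaluated at $\lambda_n^{++}$.

Across the window, $H_0$ passes from negative definite to positive definite. Choose $\lambda_1$ where its smaller eigenvalue equals $\mathsf g/4$, and $\lambda_2$ where its larger eigenvalue equals $-\mathsf g/4$. At both points, $H_0$ is definite and $\|H_0^{-1}\|\le4/\mathsf g$. We claim that at one of them

$$
\mathsf g\,|e^\dagger H_0^{-1}e|\ge2-o(1). \tag{D.2}
$$

Let $\Delta$ be the eigenvalue splitting at $\lambda_1$. If $\Delta\le\mathsf g/4$, then Eq. (D.2) holds at $\lambda_1$.

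Otherwise $\lambda_1-\lambda_2=O(\Delta)$, and $H_0(\lambda_1)-H_0(\lambda_2)$ is a scalar up to $O(\Delta/n)$. The lower eigenvector at $\lambda_1$ and the upper eigenvector at $\lambda_2$ are then orthogonal up to $O(1/n)$. One of them has squared overlap at least $\frac12-o(1)$ with $e$, which again gives Eq. (D.2).

At the point where Eq. (D.2) holds, the Schur complement formula yields

$$
\frac{\det\mathcal H}{(\det H)^2}=1-\mathsf g^2\big(e^\dagger H_0^{-1}e\big)^2+o(1)<0 .
$$

The matrix $i\Sigma\mathcal H$ is similar to a real Hamiltonian $4\times4$ matrix and has determinant $\det\mathcal H<0$. It therefore has a nonzero real pair of eigenvalues. Thus $\gamma>0$ at this point and, by continuity, on an open interval around it. This proves part 2. ∎

## References

1. V. M. Kenkre and D. K. Campbell, Phys. Rev. B **34**, 4959 (1986).
2. S. Raghavan, A. Smerzi, S. Fantoni and S. R. Shenoy, Phys. Rev. A **59**, 620 (1999).
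3. S. Trillo, S. Wabnitz, G. I. Stegeman and E. M. Wright, J. Opt. Soc. Am. B **6**, 889 (1989).
4. R. S. Tasgal and B. A. Malomed, Phys. Scr. **60**, 418 (1999).
5. I. Bouchoule, Eur. Phys. J. D **35**, 147 (2005), arXiv:physics/0502050.
6. R. Hipolito and A. Polkovnikov, Phys. Rev. A **81**, 013621 (2010), arXiv:0910.4977.
7. L. Batini, S. Erne, J. Schmiedmayer and J. Berges, *Tachyonic and parametric instabilities in an extended bosonic Josephson junction*, arXiv:2410.10543.
8. G. B. Whitham, J. Fluid Mech. **22**, 273 (1965).
9. V. L. Pokrovskii and I. M. Khalatnikov, Sov. Phys. JETP **13**, 1207 (1961).
10. M. D. Kruskal and H. Segur, Stud. Appl. Math. **85**, 129 (1991).
11. V. G. Gelfreich, Commun. Math. Phys. **201**, 155 (1999).
12. J. Avron and B. Simon, Ann. Phys. **134**, 76 (1981).
13. P. Djakov and B. Mityagin, *Asymptotic formulas for spectral gaps and deviations of Hill and 1D Dirac operators*, arXiv:1309.1751.
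14. G. Biondini, X.-D. Luo, J. Oregero and A. Tovbis, *Elliptic finite-band potentials of a non-self-adjoint Dirac operator*, arXiv:2210.07303.
15. Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995).
16. E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill (1955).
17. V. A. Yakubovich and V. M. Starzhinskii, *Linear Differential Equations with Periodic Coefficients*, Wiley (1975).
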